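# ZL-amenability of restricted direct products, by counting conjugacy classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alaghmandan, Choi and Samei proved that the centre of the group algebra of a restricted direct product of finite groups is amenable if and only if all but finitely many factors are abelian. The known proofs rest either on Rider's theorem on central idempotents or on a case analysis of just non-abelian groups. We replace both by the orthogonality relations and the inequality $ab\ge a+b-1$ for $a,b\ge1$. The argument takes a few lines and gives the sharp constant. Separately, we give a short proof of their characterization of the maximal ideals with bounded approximate identities.

## 1. Introduction

For a discrete group $G$, let $Z\ell^1(G)$ be the centre of the convolution algebra $\ell^1(G)$. It consists of the summable class functions. The restricted direct product $\bigoplus_{i\in I}G_i$ is the group of families $(x_i)$ with $x_i=1$ for all but finitely many $i$. The main theorem of [1] is the following.

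**Theorem 1** ([1, Theorem 3.5]). *Let $(G_i)_{i\in I}$ be any family of finite groups, and let $G=\bigoplus_{i\in I}G_i$. The following are equivalent.*

1. *$Z\ell^1(G)$ is amenable.*
2. *$G_i$ is abelian for all but finitely many $i$.*
3. *$G$ is isomorphic to the product of a finite group and an abelian group.*
4. *The derived subgroup $G'$ is finite.*

### Previous proofs

The difficult implication is $1\Rightarrow2$. It depends on a gap theorem: the amenability constants of $Z\ell^1(H)$, for $H$ finite and non-abelian, are bounded away from $1$. I know of two earlier proofs of this gap.

* Azimifard, Samei and Spronk [4] show that the constant exceeds $1$ and is the norm of a central idempotent. They then apply Rider's theorem [8, Lemma 5.2], by which such a norm is at least $301/300$. This is the route taken in [1].
* Choi [5] avoids Rider's theorem and obtains the sharp bound $7/4$. He passes to a just non-abelian quotient and treats three cases. The proof uses two structure results for these groups, a separate estimate for groups with trivial centre, and the formula of [2] for groups with two character degrees.

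### What is new

We show directly that if $H$ has order $n$ and has $k$ conjugacy classes, then the amenability constant of $Z\ell^1(H)$ is at least
$$3-\frac{2k}{n}.$$
The elementary bound $k/n\le5/8$ for non-abelian groups then gives $7/4$. The proof needs no theorem on norms of idempotents, no passage to minimal quotients and no case distinction.

The reduction to finite groups, and the quantity called $t$ below, come from [4]. The doubly stochastic matrix $w$ appears in [5, §3]. The new steps are the estimate (3) for $t$ and the use of total mass to pass from $t$ to $2t-1$.

**Sections 2 and 3 contain the whole proof of Theorem 1.** The other sections are supplements.

* Section 4 shows that the same estimate answers questions left open by Choi [5] and Sawatzky [10].
* Section 5 reproves the theorem of [1] on maximal ideals. It includes a short proof of the form of Rider's theorem used there, with $2/\sqrt3$ in place of $301/300$.

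## 2. Standard facts

A unital Banach algebra $A$ is *amenable* if it has a bounded approximate diagonal. This is a bounded net $(m_\alpha)$ in $A\widehat\otimes A$ such that
$$a\cdot m_\alpha-m_\alpha\cdot a\to0\quad(a\in A),\qquad \operatorname{mult}(m_\alpha)\to1.$$
Here $a\cdot(b\otimes c)=ab\otimes c$, $(b\otimes c)\cdot a=b\otimes ca$, and $\operatorname{mult}(b\otimes c)=bc$. For the easy implication $3\Rightarrow1$ we use Johnson's theorem [7] that $\ell^1(K)$ is amenable when $K$ is abelian.

Let $H$ be a finite group of order $n$ with $k$ conjugacy classes. We let $C$ range over the classes, and $\chi,\psi$ over the $k$ irreducible characters. Put $d_\chi=\chi(1)$, so that $\sum_\chi d_\chi^2=n$. The functions
$$e_\chi=\frac{d_\chi}{n}\,\chi$$
are pairwise orthogonal idempotents. They sum to the identity and form a basis of $Z\ell^1(H)$. By row and column orthogonality, the non-negative numbers $w_{\chi,C}=|C|\,|\chi(C)|^2/n$ satisfy
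$$\sum_C w_{\chi,C}=1,\qquad \sum_\chi w_{\chi,C}=1.\tag{1}$$

We identify $f\otimes g$ with the function $(x,y)\mapsto f(x)g(y)$, so that $\|f\otimes g\|_1=\|f\|_1\|g\|_1$. For any group $K$, each $f\in Z\ell^1(H\times K)$ can be written uniquely as
$$f=\sum_\chi e_\chi\otimes f_\chi,\qquad f_\chi\in Z\ell^1(K).\tag{2}$$
To see this, expand each $f(\cdot,y)$ in the basis $(e_\chi)$. The coefficients $f_\chi$ are fixed linear combinations of the functions $f(h,\cdot)$, $h\in H$. Thus (2) gives a bicontinuous algebra isomorphism $Z\ell^1(H\times K)\cong Z\ell^1(K)^k$.

## 3. Proof of Theorem 1

Put $\Delta_H=\sum_\chi e_\chi\otimes e_\chi$, a function on $H\times H$.

**Lemma 2.** *We have $\|\Delta_H\|_1\ge3-2k/n$. If $H$ is non-abelian, then $\|\Delta_H\|_1\ge7/4$.*

*Proof.* Let $t$ be the sum of $\Delta_H$ over the set $\bigcup_C C\times C^{-1}$. Using $\chi(x^{-1})=\overline{\chi(x)}$, then $(d_\chi^2-1)(|C|-1)\ge0$, and then (1), we get
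$$
t=\frac1n\sum_{\chi,C}w_{\chi,C}\,d_\chi^2\,|C|
\ \ge\ \frac1n\sum_{\chi,C}w_{\chi,C}\bigl(d_\chi^2+|C|-1\bigr)
=\frac{n+n-k}{n}.\tag{3}
$$
The sum of $e_\chi$ over $H$ is $1$ for the trivial character and $0$ otherwise. So the sum of $\Delta_H$ over $H\times H$ is $1$, and its sum over the complement of the set above is $1-t$. Hence
$$\|\Delta_H\|_1\ge t+|1-t|\ge2t-1\ge3-2k/n.$$

The last assertion follows from the classical $5/8$ bound [6], whose proof we recall. If $H$ is non-abelian with centre $Z$, then $H/Z$ is not cyclic, so $|Z|\le n/4$. Non-central classes have at least two elements, so $k\le|Z|+(n-|Z|)/2\le5n/8$. ∎

*Proof of Theorem 1.*

**$1\Rightarrow2$.** Let $(m_\alpha)$ be an approximate diagonal for $Z\ell^1(G)$ bounded by $M$. Let $F$ be any finite set of indices $i$ for which $G_i$ is non-abelian. Write $G=H\times K$ with $H=\prod_{i\in F}G_i$, and put $B=Z\ell^1(H)$.

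The map $Pf(h)=\sum_{y\in K}f(h,y)$ is a contractive unital homomorphism of $Z\ell^1(G)$ onto $B$. Since $B\otimes B$ is finite-dimensional, the net $(P\otimes P)m_\alpha$ has a cluster point $m$. It satisfies
$$\|m\|_1\le M,\qquad b\cdot m=m\cdot b\quad(b\in B),\qquad\operatorname{mult}(m)=1.$$
Write $m=\sum c_{\chi\psi}\,e_\chi\otimes e_\psi$. Taking $b=e_\chi$ gives $c_{\chi\psi}=0$ for $\psi\ne\chi$. Then $\operatorname{mult}(m)=1$ gives $c_{\chi\chi}=1$. So $m=\Delta_H$.

The irreducible characters of $H$ are the tensor products of those of its factors. Hence $\Delta_H=\bigotimes_{i\in F}\Delta_{G_i}$, after reordering coordinates. By Lemma 2,
$$M\ge\|\Delta_H\|_1=\prod_{i\in F}\|\Delta_{G_i}\|_1\ge(7/4)^{|F|}.$$
Thus at most $\log M/\log(7/4)$ of the factors are non-abelian.

**$3\Rightarrow1$.** Let $G=H\times K$ with $H$ finite and $K$ abelian. By (2), $Z\ell^1(G)\cong\ell^1(K)^k$. Each of the $k$ summands has a bounded approximate diagonal by Johnson's theorem. Adding these gives one for the direct sum.

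**$2\Rightarrow3\Rightarrow4\Rightarrow2$.** The first two implications are immediate. The last holds because $G'=\bigoplus_iG_i'$. ∎

## 4. Consequences for finite groups

The number $\|\Delta_H\|_1$ is the amenability constant of $Z\ell^1(H)$ [4, Theorem 1.8]. So Lemma 2 also reproves the main theorem of [5].

The number $t$ in (3) is denoted $\operatorname{ass}(H)$ in [5]. That paper leaves open whether its infimum over non-abelian groups exceeds $1$.

There is also a dual problem. By [3, Proposition 4.2], the amenability constant of the central Fourier algebra $ZA(H)$ is
$$\operatorname{AM}(ZA(H))=\sum_{\chi,\psi}|b_{\chi\psi}|,\qquad 
b_{\chi\psi}=\frac{d_\chi d_\psi}{n^2}\sum_C|C|^2\chi(C)\overline{\psi(C)}.$$
For non-abelian $H$, the lower bound $2/\sqrt3$ is proved in [3]. Sawatzky [10] proves the bound $7/4$ under an extra hypothesis on quotients, suggests that it holds in general, and asks which groups attain it.

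**Corollary 3.** *Every finite non-abelian group $H$, with centre $Z$, satisfies*
$$\operatorname{ass}(H)\ge\tfrac{11}8,\qquad\|\Delta_H\|_1\ge\tfrac74,\qquad\operatorname{AM}(ZA(H))\ge\tfrac74.$$
*In each case equality holds if and only if $|H:Z|=4$.*

*Proof.* By (3), $t\ge2-k/n\ge11/8$. The matrix $(b_{\chi\psi})$ has trace $t$. Its entries sum to $1$, because $\sum_\chi d_\chi\chi$ equals $n$ at the identity and $0$ elsewhere. So $\operatorname{AM}(ZA(H))\ge2t-1$, just as for $\|\Delta_H\|_1$. This proves the three bounds. Equality in any of them forces $k/n=5/8$, and hence $|H:Z|=4$.

Conversely, let $|H:Z|=4$. The centralizer of a non-central element lies strictly between $Z$ and $H$. So non-central classes have size $2$, and $k/n=5/8$. On $Z$, each $\chi$ is $d_\chi$ times a linear character. Since $\sum_x|\chi(x)|^2=4|Z|$, every non-linear $\chi$ has degree $2$ and vanishes off $Z$. Hence (3) is an equality, and $t=11/8$.

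It remains to check that the terms not counted in $t$ are non-positive, for then both norms equal $2t-1$. If $y^{-1}$ is not conjugate to $x$, column orthogonality gives
$$n^2\Delta_H(x,y)=\sum_\chi(d_\chi^2-4)\chi(x)\chi(y)=-3\sum_{d_\chi=1}\chi(xy)\le0.$$
If $\chi\ne\psi$, row orthogonality gives
$$\sum_C|C|^2\chi(C)\overline{\psi(C)}=\sum_C|C|(|C|-2)\chi(C)\overline{\psi(C)}=-\sum_{z\in Z}\chi(z)\overline{\psi(z)}\le0.$$
In both cases the last step holds because the sum of a linear character over a finite abelian group is non-negative. ∎

## 5. Bounded approximate identities in maximal ideals

The theorem of [1] on maximal ideals also relies on Rider's theorem. We first prove that result, as stated in [1, Theorem 2.3], with a better constant. The proof is a matrix version of the test-function method used for abelian groups by Saeki [9]. The constant $2/\sqrt3$ also occurs in Stan's theorem [11] on the dual problem, for idempotent completely bounded multipliers of Fourier algebras.

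**Proposition 4.** *Let $f\ne0$ be a finite linear combination of irreducible characters of a compact group, and suppose $f*f=f$. Then $\|f\|_1=1$ or $\|f\|_1\ge2/\sqrt3$.*

*Proof.* Rescaling Haar measure and $f$ by reciprocal factors, we may assume the total measure is $1$. Then $f=\sum_{\chi\in S}d_\chi\chi$ for a finite set $S$. So $\bar f$ is the character of a unitary matrix representation $\pi$ of dimension $N=f(1)$.

For an irreducible representation $\sigma$, Schur orthogonality shows that $\int f(x)\sigma(x)\,dx$ is $I$ if $\sigma$ occurs in $\pi$, and is $0$ otherwise. Hence $\int f\pi=I$, and
$$Q=\int f(x)\,\pi(x)\otimes\overline{\pi(x)}\otimes\pi(x)\,dx$$
is an orthogonal projection.

Suppose $Q=I$. Taking traces gives $\int|f|^2=N$ and $\int|f|^4=N^3$, so $\int|f|^2(N^2-|f|^2)=0$. Since $|f|\le N$, the function $|f|$ takes only the values $0$ and $N$. Thus $\|f\|_1=N^{-1}\int|f|^2=1$.

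Suppose $Q\ne I$. For each $x$, consider the commuting unitaries
$$U=\pi(x)\otimes I\otimes I,\qquad V=I\otimes\pi(x)^{\mathsf T}\otimes I,\qquad W=I\otimes I\otimes\pi(x),$$
and put $T(x)=U+V+W-\frac12UV^*W$. Then $\int fT=3I-\frac12Q$. This operator has norm $3$, because $Q$ has a non-zero kernel.

Now diagonalize $U,V,W$ simultaneously. For unimodular numbers $u,v,w$, put $z=u\bar v$. The triangle and Cauchy–Schwarz inequalities give
$$\bigl|u+v+w-\tfrac12u\bar vw\bigr|^2\le\bigl(|1+z|+|1-\tfrac z2|\bigr)^2\le3\bigl(\tfrac12|1+z|^2+|1-\tfrac z2|^2\bigr)=\tfrac{27}4.$$
So $\|T(x)\|\le3\sqrt3/2$ for all $x$. Therefore $3\le(3\sqrt3/2)\|f\|_1$. ∎

Let $G=\bigoplus_iG_i$ with each $G_i$ finite, and put $A=Z\ell^1(G)$. For finite $F\subseteq I$, regard $A_F=Z\ell^1(\prod_{i\in F}G_i)$ as a unital subalgebra of $A$. The union of the $A_F$ is dense in $A$.

The maximal ideals of $A$ are the kernels of its non-zero multiplicative functionals $\omega$. For each $i$, such an $\omega$ selects exactly one irreducible character $\chi_i$ of $G_i$ with $\omega(e_{\chi_i})=1$. Put $p_F=\bigotimes_{i\in F}e_{\chi_i}$. This is a minimal idempotent of $A_F$ with $\omega(p_F)=1$, so
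$$fp_F=\omega(f)p_F\qquad(f\in A_F).\tag{4}$$
Every family $(\chi_i)$ arises in this way. Indeed, (4) defines compatible contractive multiplicative functionals on the $A_F$, and these extend to $A$.

**Theorem 5** ([1, Theorems 4.2 and 4.3]).

(a) *The ideal $\ker\omega$ has a bounded approximate identity if and only if $d_{\chi_i}\|\chi_i\|_1=|G_i|$ for all but finitely many $i$.*

(b) *Every maximal ideal of $A$ has a bounded approximate identity if and only if, for all but finitely many $i$, every irreducible character $\chi$ of $G_i$ satisfies $d_\chi\|\chi\|_1=|G_i|$. In that case the approximate identities can be chosen with a common bound.*

*Proof.* (a) We have $\|p_F\|_1=\prod_{i\in F}\|e_{\chi_i}\|_1$. By Proposition 4, the stated condition is equivalent to $\sup_F\|p_F\|_1<\infty$.

Suppose this supremum is finite. By (4) and density, $\|fp_F-\omega(f)p_F\|_1\to0$ for every $f\in A$ as $F$ increases. So $(1-p_F)_F$ is a bounded approximate identity for $\ker\omega$.

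Conversely, let $(u_\alpha)$ be an approximate identity for $\ker\omega$ bounded by $M$, and fix $F$. By (2), $(1-u_\alpha)p_F=p_F\otimes g_\alpha$ for some $g_\alpha\in Z\ell^1(\bigoplus_{i\notin F}G_i)\subseteq A$. Applying $\omega$ gives $\omega(g_\alpha)=1$, so $\|g_\alpha\|_1\ge1$. Therefore
$$\|p_F\|_1\le\|(1-u_\alpha)p_F\|_1\le1+M+\|(1-u_\alpha)(1-p_F)\|_1.$$
The last term tends to $0$, because $1-p_F\in\ker\omega$. Hence $\|p_F\|_1\le1+M$.

(b) If the condition holds, the approximate identities $(1-p_F)$ are all bounded by the finite number $1+\prod_i\max_{\chi\in\operatorname{Irr}(G_i)}\|e_\chi\|_1$. If it fails, choose a family $(\chi_i)$ that violates the equality for infinitely many $i$, and apply (a). ∎

## References

[1] M. Alaghmandan, Y. Choi and E. Samei, *ZL-amenability and characters for the restricted direct products of finite groups*, J. Math. Anal. Appl. 411 (2014); arXiv:1110.6683.

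[2] M. Alaghmandan, Y. Choi and E. Samei, *ZL-amenability constants of finite groups with two character degrees*, Canad. Math. Bull. 57 (2014); arXiv:1302.1929.

[3] M. Alaghmandan and N. Spronk, *Amenability properties of the central Fourier algebra of a compact group*, Illinois J. Math. 60 (2016); arXiv:1407.6783.

[4] A. Azimifard, E. Samei and N. Spronk, *Amenability properties of the centres of group algebras*, J. Funct. Anal. 256 (2009); arXiv:0805.3685.

[5] Y. Choi, *A gap theorem for the ZL-amenability constant of a finite group*, Int. J. Group Theory 5 (2016); arXiv:1410.5134.

[6] W. H. Gustafson, *What is the probability that two group elements commute?*, Amer. Math. Monthly 80 (1973), 1031–1034.

[7] B. E. Johnson, *Cohomology in Banach algebras*, Mem. Amer. Math. Soc. 127 (1972); and *Approximate diagonals and cohomology of certain annihilator Banach algebras*, Amer. J. Math. 94 (1972), 685–698.

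[8] D. Rider, *Central idempotent measures on compact groups*, Trans. Amer. Math. Soc. 186 (1973), 459–479.

[9] S. Saeki, *On norms of idempotent measures*, Proc. Amer. Math. Soc. 19 (1968), 600–602.

[10] J. Sawatzky, *Amenability constants of central Fourier algebras of finite groups*, arXiv:2210.16262.

[11] A.-M. P. Stan, *On idempotents of completely bounded multipliers of the Fourier algebra $A(G)$*, Indiana Univ. Math. J. 58 (2009), 523–535.

Theorem and section numbers in [1]–[5] refer to the arXiv versions.
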